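# A short proof of Tange's cap diagram formulas for $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tange computed the tilting characters and decomposition numbers of $\mathrm{GL}_n$ in characteristic $p$ for highest weights given by two partitions with all hook lengths less than $p$. We give a short proof of both formulas, for all $p$ and $n$, from textbook facts. It uses neither the Jantzen sum formula nor truncation to quasi-hereditary algebras. It also shows that the tilting modules in question have simple socles.

## 1. The theorem

Let $k$ be algebraically closed of characteristic $p>0$, let $G=\mathrm{GL}_n(k)$, and let $V=k^n$. Modules are rational and finite-dimensional. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$. A dominant weight is written as a pair of partitions,
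$$\lambda=[\lambda^1,\lambda^2]=(\lambda^1_1,\lambda^1_2,\dots,0,\dots,0,\dots,-\lambda^2_2,-\lambda^2_1).$$

Fix integers $0\le s_1,s_2\le p$ with $s_1+s_2\le n$, and put
$$\Lambda=\{\lambda : l(\lambda^h)\le s_h\le p-\lambda^h_1\text{ for }h=1,2\},$$
where $l$ denotes length. Every weight whose two partitions have all hook lengths less than $p$ lies in such a set.

**Beads.** The *beads* of $\lambda$ are the distinct integers $x_b=\lambda_b+n+1-b$, for $1\le b\le n$. Consider the consecutive intervals of integers
$$I_2=[s_2-p+1,\ s_2],\qquad I_0=[s_2+1,\ n-s_1],\qquad I_1=[n-s_1+1,\ n-s_1+p].$$
Then $\lambda\in\Lambda$ if and only if its beads consist of $s_2$ elements of $I_2$, all of $I_0$, and $s_1$ elements of $I_1$.

**Diagrams.** Arrange the *nodes* $\mathbb Z/p$ on a circle, with $i+1$ to the right of $i$. The *diagram* of $\lambda\in\Lambda$ has an arrow $\wedge$ at the residue of each bead in $I_1$, and an arrow $\vee$ at the residue of each bead in $I_2$. It determines $\lambda$. A node with both arrows is written $\times$, a node with neither is written $\circ$, and the other nodes are *single*.

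Cut the circle just to the right of $n-s_1$ and just to the right of $s_2$. This gives two *segments*: $P$, which starts at the node $n-s_1+1$ and ends at the node $s_2$, and its complement $Q$. If the cuts coincide, $Q$ is empty. Read in increasing order, $I_1$ reduces modulo $p$ to $PQ$, and $I_2$ reduces to $QP$.

**Caps.** In each segment, match the single nodes like brackets, with $\vee$ opening and $\wedge$ closing. The matched pairs are the *caps*. The unmatched single nodes of a segment read $\wedge\cdots\wedge\vee\cdots\vee$, and none lies under a cap. *Cocaps* are defined in the same way with $\wedge$ and $\vee$ interchanged.

To *reverse* a cap or cocap is to exchange the arrows at its ends. Let $D(\lambda)\subseteq\Lambda$ be the set of weights obtained from $\lambda$ by reversing a subset of its caps. Let $U(\lambda)\subseteq\Lambda$ be the corresponding set for cocaps.

**Theorem.** *Let $\lambda\in\Lambda$ and let $\mu$ be any dominant weight.*

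*(a) The multiplicity $(T(\lambda):\Delta(\mu))=(T(\lambda):\nabla(\mu))$ is $1$ if $\mu\in D(\lambda)$, and $0$ otherwise. Moreover, $T(\lambda)$ has simple socle.*

*(b) The multiplicity $[\Delta(\lambda):L(\mu)]=[\nabla(\lambda):L(\mu)]$ is $1$ if $\mu\in\Lambda$ and $\lambda\in U(\mu)$, and $0$ otherwise.*

For example, take $p=5$, $n=7$, $(s_1,s_2)=(2,3)$ and $\lambda=(3,2,0,0,-1,-1,-2)$. The segments are $P=(1,2,3)$ and $Q=(4,0)$. The diagram, with its caps bracketed, is ${\vee}({\vee}{\wedge})\mid({\vee}{\wedge})$. So $T(\lambda)$ has four Weyl factors.

### Previous work

The two multiplicity formulas are the main theorems of Tange [T1, Theorems 6.1 and 7.1]. Section 6 checks that his formulation and ours agree. To my knowledge his proof is the only one in the literature; the sequel [T2] builds on it. That proof uses:

- a reduced form of the Jantzen sum formula [T1, §3];
- quasi-hereditary truncations for a new partial order, following Li and Tange [LT];
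- an analysis of twelve configurations to identify the terms of the sum formula [T1, Lemma 5.1];
- two translation theorems for the truncated categories, whose order-preservation hypotheses must be checked for each move [T1, §§4, 6].

### What is new

The contribution here is the proof. We keep the diagrams and the induction by shrinking a cap, which come from Brundan–Stroppel [BS], Cox–De Visscher [CD] and Tange. The machinery listed above is replaced by two short arguments.

1. $T(\lambda)$ is a summand of a tensor product of two simple Weyl modules. This restricts the weights that can occur, and gives the base of both inductions (Section 3).
2. The one non-semisimplicity statement we need holds because the flip of $V\otimes V$ cannot be nilpotent (Lemma 3).

The induction then needs only the effect of translation on simple modules. It uses no equivalences of categories, injective hulls or order-preservation statements. The assertion about socles, which is not stated in [T1], is a by-product.

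Lemma 3 is a case of the Carter–Lusztig homomorphisms [CL]. Our proof of it uses the degenerate affine Hecke relation, as in Chuang–Rouquier [CR, §7.5]. Lemma 4 is a case of results of Brundan–Kleshchev [BK], and its proof follows the pattern of [J, II.7.14–15]. Both lemmas are proved in full below.

Tange's corollary on walled Brauer algebras follows from (a) and his Schur functor result [T1, Proposition 8.3]. That result is independent of the two main theorems, and we do not reprove it.

## 2. Standard facts

We use only the following facts. Here $<$ is the dominance order and $B^+$ is the group of upper triangular matrices.

**(F1)** [J, II.2, II.5] Both $\Delta(\lambda)$ and $\nabla(\lambda)$ have the Weyl character $\chi(\lambda)$. The module $L(\lambda)$ is the head of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$, and all their other composition factors have highest weight $<\lambda$. Thus a nonzero map $\Delta(\lambda)\to\nabla(\lambda)$ has image $L(\lambda)$. A nonzero module generated by a $B^+$-eigenvector of weight $\lambda$ is a quotient of $\Delta(\lambda)$.

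**(F2)** [J, II.6.17, II.7.3] Define the *content* of a weight to be $\sum_b[x_b \bmod p]$, in the free abelian group on $\mathbb Z/p$. By the linkage principle, every module is functorially a direct sum $M=\bigoplus_\gamma\mathrm{pr}_\gamma M$, where the composition factors of $\mathrm{pr}_\gamma M$ have highest weights of content $\gamma$.

**(F3)** [J, II.4, II.E] Having a Weyl filtration, or a good filtration, is preserved by tensor products and direct summands. The filtration multiplicities are the coefficients of the $\chi(\mu)$ in the character. Higher weights can be placed at the bottom of a Weyl filtration and at the top of a good filtration. A tilting module is a module with both filtrations. It is a direct sum of modules $T(\lambda)$, and $T(\lambda)$ has highest weight $\lambda$ with multiplicity one.

**(F4)** The character $\chi(\mu)\,\mathrm{ch}\,V$ is the sum of the $\chi(\nu)$ obtained by moving one bead of $\mu$ up by one to a vacant place (Pieri's rule). For $V^*$, one moves a bead down. If $\chi(\mu)$ occurs in $\chi(\alpha)\chi(\beta)$, then $\mu-\alpha$ is a weight of $\Delta(\beta)$. Indeed, in characteristic zero a highest weight vector of $\Delta(\alpha)\otimes\Delta(\beta)$ has a nonzero component in $\Delta(\alpha)_\alpha\otimes\Delta(\beta)$.

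## 3. Which weights can occur

Write $\mu\sqsubseteq\lambda$ if $\mu$ and $\lambda$ have the same content and $\mu^h\subseteq\lambda^h$ for $h=1,2$. This is a partial order, and the finite set $\Lambda$ is closed downwards for it.

Two weights in $\Lambda$ have the same content exactly when they have the same $\times$ nodes and the same $\circ$ nodes. Reversing a cap lowers a bead within $I_1$ and raises a bead within $I_2$. Hence $\mu\sqsubseteq\lambda$ for all $\mu\in D(\lambda)$.

**Lemma 1.** *Let $\lambda\in\Lambda$. If $(T(\lambda):\nabla(\mu))\ne0$ or $[\Delta(\lambda):L(\mu)]\ne0$, then $\mu\sqsubseteq\lambda$.*

*Proof.* Put $\alpha=[\lambda^1,\emptyset]$ and $\beta=[\emptyset,\lambda^2]$. The beads of $\alpha$ are $1,\dots,n-s_1$ together with some of the next $p$ integers. In each residue class they therefore occupy the smallest positive places. So any other set of positive integers with the same content has a larger sum.

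A dominant weight $\nu\le\alpha$ has positive beads, because $\nu_n\ge\alpha_n\ge0$, and it has the same bead sum as $\alpha$. If it also has the same content, then $\nu=\alpha$. Thus $\Delta(\alpha)$ is simple. So is $\Delta(\beta)$, by the same argument: in each residue class its beads occupy the largest places $\le n$.

A simple Weyl module is tilting. Hence $\Delta(\alpha)\otimes\Delta(\beta)$ is tilting of highest weight $\lambda$, and has $T(\lambda)$ as a summand. The weights of $\Delta(\alpha)$ have nonnegative entries, and those of $\Delta(\beta)$ have nonpositive entries. If $(T(\lambda):\nabla(\mu))\neq0$, then (F4), applied in both orders, gives $\beta_b\le\mu_b\le\alpha_b$ for all $b$. Together with (F2), this says $\mu\sqsubseteq\lambda$.

Finally, the composite $\Delta(\lambda)\hookrightarrow T(\lambda)\twoheadrightarrow\nabla(\lambda)$ kills $\operatorname{rad}\Delta(\lambda)$. So this radical embeds in the kernel of the second map. That kernel is filtered by modules $\nabla(\nu)$ with $\nu\sqsubseteq\lambda$ and $\nu\ne\lambda$. The assertion about composition factors follows by induction on $\sqsubseteq$. ∎

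**Lemma 2.** *Let $\mu\sqsubseteq\lambda\in\Lambda$.*

*(i) If every cap of $\lambda$ joins opposite arrows of $\mu$, then $\mu\in D(\lambda)$.*

*(ii) If every cocap of $\mu$ joins opposite arrows of $\lambda$, then $\lambda\in U(\mu)$.*

*In particular, $\mu=\lambda$ if $\lambda$ has no caps or $\mu$ has no cocaps.*

*Proof.* Since $\mu^1\subseteq\lambda^1$, every initial interval of $PQ$ contains at least as many $\wedge$'s in $\mu$ as in $\lambda$. Since $\mu^2\subseteq\lambda^2$, the same holds for $\vee$'s in every final interval of $QP$. Both statements apply to $P$, where $\mu$ and $\lambda$ have the same total number of arrows. So both are equalities for $P$, and we obtain:

> $(*)$ Every initial interval of a segment contains at least as many $\wedge$'s in $\mu$ as in $\lambda$, with equality for the whole segment.

In case (i), delete from both diagrams the nodes $\times$ and $\circ$ and the ends of the caps of $\lambda$. Each cap carries exactly one $\wedge$ in both diagrams, and no remaining node lies under a cap. So $(*)$ still holds. What remains of a segment of $\lambda$ reads $\wedge\cdots\wedge\vee\cdots\vee$, and $(*)$ forces $\mu$ to agree with it.

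In case (ii), delete the cocaps of $\mu$ instead. What remains of a segment of $\mu$ reads $\vee\cdots\vee\wedge\cdots\wedge$, and $(*)$ forces $\lambda$ to agree with it. ∎

## 4. Translation

For $i\in\mathbb Z/p$ put $\delta_i=[i+1]-[i]$. For a module $M$ of content $\gamma$, define
$$F_iM=\mathrm{pr}_{\gamma+\delta_i}(M\otimes V),\qquad E_iM=\mathrm{pr}_{\gamma-\delta_i}(M\otimes V^*).$$
These functors are exact, are adjoint to each other on both sides, and preserve Weyl and good filtrations. The $\delta_i$ are distinct. So by (F4), $F_i$ acts on Weyl characters by moving a bead from $x$ to a vacant place $x+1$, with $x\equiv i$, in all possible ways. The functor $E_i$ makes the opposite moves.

From now on, **$i$ and $i+1$ are consecutive nodes of one segment**. A move between $x\equiv i$ and $x+1$ then never enters or leaves any of $I_2,I_0,I_1$, and $I_0$ is full. This gives the following rule.

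> **(R)** On Weyl characters of weights in $\Lambda$, $F_i$ moves one arrow from node $i$ to node $i+1$, in all ways that do not put two equal arrows at a node. Likewise $E_i$ moves one arrow from $i+1$ to $i$. All resulting weights lie in $\Lambda$.

Below, a word of two symbols describes a diagram at the nodes $i,i+1$.

**Lemma 3.** *Let $\nu\in\Lambda$ read ${\times}{\circ}$. Let $\nu^+$ and $\nu^-$ be obtained by replacing this with ${\vee}{\wedge}$ and ${\wedge}{\vee}$ respectively. Then $\nu^-<\nu^+$ and $[\Delta(\nu^+):L(\nu^-)]\ne0$.*

*Proof.* The weight $\nu^+$ arises from $\nu$ by raising a bead in $I_1$, and $\nu^-$ by raising a bead in $I_2$. So $\nu^+-\nu^-$ is a positive root.

Let $e_b$ be the standard basis vectors of $V$, and let $e_{ab}\in\mathfrak{gl}_n$ be the matrix units. For any module $M$, the operator
$$Y_M=(n-i)+\sum_{a,b}e_{ab}\otimes e_{ba}$$
is a $G$-endomorphism of $M\otimes V$, natural in $M$. On $V\otimes V$ the sum $\sum e_{ab}\otimes e_{ba}$ is the flip. Writing $\sigma$ for the flip of the last two factors of $M\otimes V\otimes V$, we therefore have
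$$Y_{M\otimes V}=\sigma\,(Y_M\otimes1)\,\sigma+\sigma.\tag{1}$$

*Step 1: $Y_M$ is nilpotent on $F_iM$ whenever $M$ has a Weyl filtration.* By exactness we may take $M=\Delta(\mu)$, with highest weight vector $v$ and beads $x_b$. Let $M_b\subseteq M\otimes V$ be the submodule generated by $v\otimes e_1,\dots,v\otimes e_b$, so that $M_0=0$ and $M_n=M\otimes V$. We compute
$$
\begin{aligned}
Y_M(v\otimes e_b)&=(n-i+\mu_b)\,v\otimes e_b+\sum_{a<b}e_{ba}v\otimes e_a\\
&=(x_b-i)\,v\otimes e_b+\sum_{a<b}e_{ba}(v\otimes e_a).
\end{aligned}
$$
Thus $Y_M$ acts on $M_b/M_{b-1}$ as the scalar $x_b-i$. This layer is zero or generated by the $B^+$-eigenvector $v\otimes e_b$. By (F1), it contributes to $F_iM$ only if $x_b\equiv i$, and then the scalar is zero.

*Step 2: $Y_M$ is nonzero on $N=F_iM$ for $M=\Delta(\nu)$.* By (R), $W=F_iN$ is nonzero. We have $M\otimes V\otimes V=\bigoplus_{j,l}F_jF_lM$, and $\delta_j+\delta_l=2\delta_i$ only for $j=l=i$. So $W$ is a whole content component of $M\otimes V\otimes V$, and is stable under $\sigma$.

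If $Y_M$ vanished on $N$, then $Y_M\otimes1$ would vanish on $W\subseteq N\otimes V$. By (1) and naturality, $Y_N=\sigma$ on $W$. This is impossible, since $Y_N$ is nilpotent on $W$ by Step 1 and $\sigma$ is invertible.

*Step 3.* By (R) and (F3) there is an exact sequence
$$0\to\Delta(\nu^+)\to N\to\Delta(\nu^-)\to0.$$
Being nilpotent, $Y_M$ kills the one-dimensional $\nu^+$-weight space of $N$. Hence it kills $\Delta(\nu^+)$. For the same reason it induces zero on the quotient $\Delta(\nu^-)$. By Step 2 it therefore induces a nonzero map $\Delta(\nu^-)\to\Delta(\nu^+)$. The image has head $L(\nu^-)$. ∎

Now let $\Gamma$ be the set of all weights in $\Lambda$ of some fixed content, and suppose that node $i+1$ is single for these weights. According to the type of node $i$, define a functor $\Theta$, its adjoint $\Theta^*$, and a map $\mu\mapsto\mu'$ by the following table. Here $y$ stands for either arrow.

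| Node $i$ | $\Theta$ | $\Theta^*$ | $\mu\mapsto\mu'$ |
|---|---|---|---|
| $\circ$ | $E_i$ | $F_i$ | ${\circ}\,y\mapsto y\,{\circ}$ |
| $\times$ | $F_i$ | $E_i$ | ${\times}\,y\mapsto y\,{\times}$ |
| single | $E_i$ | $F_i$ | ${\vee}{\wedge}\mapsto{\times}{\circ}$ and ${\wedge}{\vee}\mapsto{\times}{\circ}$ |

In the last row, $\mu'$ is undefined if $\mu$ reads ${\wedge}{\wedge}$ or ${\vee}{\vee}$. We then interpret $\Delta(\mu')$, $\nabla(\mu')$ and $L(\mu')$ as zero. The image $\Gamma'$ of the map is the set of all weights in $\Lambda$ of the new content. For $\mu\in\Gamma$ and $\nu\in\Gamma'$, rule (R) gives
$$\Theta\Delta(\mu)\cong\Delta(\mu'),\qquad\Theta\nabla(\mu)\cong\nabla(\mu'),\qquad\mathrm{ch}\,\Theta^*\Delta(\nu)=\sum_{\eta\in\Gamma,\ \eta'=\nu}\chi(\eta).\tag{2}$$

**Lemma 4.** *Let $\mu\in\Gamma$. Then $\Theta L(\mu)=0$ if $\mu$ reads ${\vee}{\wedge}$, and $\Theta L(\mu)\cong L(\mu')$ otherwise. In particular, for each $\nu\in\Gamma'$ there is exactly one $\mu\in\Gamma$ with $\Theta L(\mu)\cong L(\nu)$.*

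*Proof.* Apply $\Theta$ to $\Delta(\mu)\twoheadrightarrow L(\mu)\hookrightarrow\nabla(\mu)$. By (2) and (F1), $\Theta L(\mu)$ is $L(\mu')$ or zero. So we may assume that $\nu=\mu'$ is defined.

By Lemma 1, all composition factors of $\Delta(\mu)$ have highest weights in $\Gamma$. Counting $L(\nu)$ in $\Theta\Delta(\mu)\cong\Delta(\nu)$ therefore gives
$$1=\sum_{\eta\in\Gamma,\ \eta'=\nu}[\Delta(\mu):L(\eta)]\,[\Theta L(\eta):L(\nu)].$$
In the first two rows of the table the only term is $\eta=\mu$, so $\Theta L(\mu)\cong L(\nu)$.

In the last row the terms are $\eta=\nu^\pm$. For $\mu=\nu^-$, the term $\eta=\nu^+$ vanishes because $\nu^+>\nu^-$. So $\Theta L(\nu^-)\cong L(\nu)$. For $\mu=\nu^+$, the term $\eta=\nu^-$ is now positive by Lemma 3. So $\Theta L(\nu^+)=0$. ∎

## 5. Proof of the theorem

The *length* of a cap or cocap is the distance between its ends along its segment.

Suppose that $\lambda\in\Lambda$ has a cap. Choose an innermost one, so that only nodes $\times$ and $\circ$ lie under it. Let $i+1$ be its right end, and apply the table to the set $\Gamma$ containing $\lambda$.

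In the first two rows, the move $\lambda\mapsto\lambda'$ shortens this cap by one and preserves the word of single arrows. In the last row it deletes the cap, and the two preimages of a weight are given by the two orientations of that cap. In all rows the other caps are unchanged. Thus $\lambda'$ has smaller total cap length than $\lambda$, and
$$D(\lambda)=\{\mu\in\Gamma:\mu'\text{ is defined and }\mu'\in D(\lambda')\}.\tag{3}$$
In the same way, starting from an innermost cocap of $\mu\in\Lambda$, we obtain $\mu'$ of smaller total cocap length, and
$$U(\mu)=\{\lambda\in\Gamma:\lambda'\text{ is defined and }\lambda'\in U(\mu')\}.\tag{4}$$

**Proof of (a).** We use induction on the total cap length of $\lambda$. If there are no caps, Lemmas 1 and 2 give $T(\lambda)=\nabla(\lambda)$, which has simple socle.

Otherwise, choose $\Theta$ as for (3), and put $T=\Theta^*T(\lambda')$. This module is tilting. By induction, (2) and (3),
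$$\mathrm{ch}\,T=\sum_{\mu\in D(\lambda)}\chi(\mu).$$
By Lemma 1, every simple submodule of $T$ is some $L(\mu)$ with $\mu\in\Gamma$. For such $\mu$,
$$\mathrm{Hom}_G(L(\mu),T)\cong\mathrm{Hom}_G(\Theta L(\mu),T(\lambda')).$$
Since $T(\lambda')$ has simple socle, Lemma 4 shows that this space is one-dimensional for exactly one $\mu$, and zero for all others. So $T$ has simple socle and is indecomposable.

Thus $T\cong T(\kappa)$ for some $\kappa\in D(\lambda)$. We have $\kappa\sqsubseteq\lambda$, and Lemma 1 gives $\lambda\sqsubseteq\kappa$. Hence $T\cong T(\lambda)$. ∎

**Proof of (b).** By Lemma 1, we may assume that $\mu$ lies in $\Lambda$ and has the same content as $\lambda$. We use induction on the total cocap length of $\mu$, for all such $\lambda$ at once. If there are no cocaps, Lemmas 1 and 2 show that $L(\mu)$ occurs in $\Delta(\lambda)$ only for $\lambda=\mu$, as required.

Otherwise, choose $\Theta$ as for (4). The weight $\mu$ does not read ${\vee}{\wedge}$. By Lemma 4, $\Theta$ sends $L(\mu)$ to $L(\mu')$, and sends every other $L(\eta)$ with $\eta\in\Gamma$ to zero or to a different simple module. Therefore
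$$[\Delta(\lambda):L(\mu)]=[\Theta\Delta(\lambda):L(\mu')]=[\Delta(\lambda'):L(\mu')].$$
By induction and (4), this is $1$ if $\lambda\in U(\mu)$, and $0$ otherwise. ∎

## 6. Agreement with Tange's formulation

This section is needed only to compare the statements. In [T1], the condition in (a) is that $\mu\preceq\lambda$ and "$c_{\lambda\mu}$ is oriented". The condition in (b) is that $\mu\preceq\lambda$ and "$co_{\mu\lambda}$ is oriented". The two orientation conditions are, by definition, the hypotheses of Lemma 2(i) and (ii).

The order $\preceq$ is generated by the following downward *steps*. Choose $a\le l(\lambda^1)$, $b>n-l(\lambda^2)$ and $m\ge1$ with $x_a-x_b>mp$. Replace $x_a$ by $x_b+mp$, and $x_b$ by $x_a-mp$. The resulting entries must be distinct, and are put in decreasing order by a permutation of the positions where $\lambda$ is nonzero.

*A step from $\lambda\in\Lambda$ goes down in $\sqsubseteq$.* We have $x_a\in I_1$ and $x_b\in I_2$. The two new beads lie strictly between $x_b$ and $x_a$, and they avoid the full interval $I_0$. Since $I_1$ and $I_2$ each have $p$ elements, $x_b+mp\notin I_2$ and $x_a-mp\notin I_1$. Hence $x_b+mp\in I_1$ and $x_a-mp\in I_2$. So the step lowers a bead within $I_1$, raises a bead within $I_2$, and preserves the content.

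Thus $\mu\preceq\lambda$ implies $\mu\sqsubseteq\lambda$. By Lemma 2, Tange's conditions imply ours.

*Exchanging a single $\vee$ with a single $\wedge$ to its right in the same segment is a step.* Let $d$ be the distance between the two nodes. The exchange moves beads $x_a\in I_1$ and $x_b\in I_2$ to vacant places $x_a-d\in I_1$ and $x_b+d\in I_2$. Here $x_a-d-x_b=mp$ for some $m\ge1$. The part of $\lambda^1$ belonging to a bead counts the vacant places below it in $I_1$. The part of $\lambda^2$ belonging to a bead counts the vacant places above it in $I_2$. So every bead that moves or is jumped over belongs to a nonzero part, as a step requires.

Thus each of $\mu\in D(\lambda)$ and $\lambda\in U(\mu)$ implies $\mu\preceq\lambda$, and each clearly implies the corresponding orientation condition. The theorem therefore gives [T1, Theorems 6.1 and 7.1] in full.
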